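\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}

\title{The Critical Temperature of the Continuous Directed Polymer\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We locate, to leading order in the dimension $d$, the transition between weak and
strong disorder for the Brownian directed polymer in a Gaussian environment, and
hence for the mollified stochastic heat equation. If the spatial covariance $R$ is
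isotropic, nonincreasing and of short range, the critical inverse temperature is
$(1+o(1))\,d\,(2\sup_x|x|^2R(x))^{-1/2}$, uniformly in $R$. We also find the threshold
for boundedness in $L^p$ for every $1<p\le2$. In particular, the ratio of the critical
point to the $L^2$ threshold tends to $\sqrt2$.
\end{abstract}

\section{Introduction}

Directed polymers are a basic model of an elastic line in a random medium. Their
partition functions solve the stochastic heat equation, and their free energies
describe interface growth in the Kardar--Parisi--Zhang (KPZ) class; see \cite{Comets}.
In spatial dimension $d\ge3$ the disorder has no macroscopic effect at high temperature
(\cite{IS,Bolt}) and localizes the polymer at low temperature. The point that separates
the two phases is hard to find, because it is not detected by any integer moment of
the partition function. In this paper we determine it asymptotically in high dimensions.

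To be specific, let $V$ be a centered Gaussian noise on $\RR_+\times\RR^d$ that is white
in time and has spatial covariance $R$. Let $\omega$ be an independent standard Brownian
motion started at $0$. The normalized partition function
\begin{equation}\label{Z}
Z_T=E_\omega\exp\Big\{\beta\int_0^TV(dt,\omega_t)-\frac{\beta^2}{2}R(0)T\Big\}
\end{equation}
is a positive martingale of mean one. We study the thresholds
\begin{equation}\label{thresholds}
\beta_c=\sup\{\beta:(Z_T)\text{ is uniformly integrable}\},\qquad
\beta_p=\sup\Big\{\beta:\sup_T\EE Z_T^p<\infty\Big\},\quad p>1 .
\end{equation}

The model \eqref{Z} was introduced in \cite{RT}, and the role of the decay of $R$ was
analyzed in \cite{Lacoin}. For mollified white noise, Mukherjee, Shamov and Zeitouni
\cite{MSZ} proved that $0<\beta_c<\infty$ and posed the determination of $\beta_c$ as an
open problem (\cite[Remark 3]{MSZ}). The proofs of weak disorder in these papers use the
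second moment and therefore stop at $\beta_2$. The fluctuation theory of \cite{CNN} also
concerns the range $\beta<\beta_2$. For the lattice model, the size-biasing criterion of
\cite{Birkner} leads to the strict inequality $\beta_c>\beta_2$ (\cite{BGH,BS,BT}), but it
does not identify $\beta_c$. Much has recently been learned about the two phases without
locating their boundary. For instance, the partition function decays exponentially
above $\beta_c$ (\cite{JL1}; see \cite{HXX} for a continuous setting) and has a power tail
below it (\cite{JL2}).

In the physics literature, high dimension is the usual route to explicit answers.
Lattice polymers are expanded around the model on a tree (\cite{CD}). In the continuum
the limit is instead a mean-field spin glass, which M\'ezard and Parisi \cite{MP} solved
by replica symmetry breaking. The closest rigorous work to ours is that of Ben Arous and
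Kivimae \cite{BK}. They compute the free energy of the elastic polymer as $d\to\infty$ and
characterize the high- and low-temperature phases of the limit. A leading-order formula
for the free energy cannot, however, bound $\beta_c$ from below. That requires
$\log Z_T$ to stay bounded as $T\to\infty$ with $d$ fixed.

Our contribution is to prove such a bound, up to the sharp constant. For every isotropic,
nonincreasing, short-range covariance we show that
\begin{equation}\label{main}
\beta_c\sim\frac{d}{\sqrt{2M}},\qquad
\beta_p\sim\frac{d}{\sqrt{2pM}}\quad(1<p\le2),\qquad
\text{where } M=\sup_x|x|^2R(x).
\end{equation}
The relative error is $O((\log d/d)^{1/3})$, uniformly in $R$. This solves the problem of
\cite{MSZ} to leading order in $d$ for such covariances. We do not obtain the exact value
of $\beta_c$ in a fixed dimension, and our lower bound says nothing about small $d$.

The constant for $\beta_c$ is the one given by the one-step ansatz of \cite{MP}. Our upper
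bounds are in essence Guerra's bound \cite{Guerra}, which we derive from Kahane's
interpolation \cite{Kahane}. The main work lies in the lower bounds. We plant a path,
split the partition function according to the distance from that path, and interpolate
each piece to a solvable model. In mean-field models this is the method of the
Franz--Parisi potential (\cite{FP}), in the form used by \cite{EK}. The summation of
fractional moments over coarse-grained trajectories is familiar from disordered pinning
(\cite{DGLT}). What is new here is a scale-free encoding of the distance whose total cost
stays finite over an infinite time horizon, combined with a determinant bound that loses
only an additive constant, however irregular the distance may be.

Section \ref{SecApp} gives two applications. The results are stated in Section
\ref{SecMain} and proved in Section \ref{SecProof}. The lemmas, with their proofs, are
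collected in Section \ref{SecLem}.

\section{Applications}\label{SecApp}

\subsection{The stochastic heat equation}

Let $\phi$ be a smooth, compactly supported, radial and nonincreasing probability density
on $\RR^d$. Let $V_\ell$ be space-time white noise convolved in space with
$\ell^{-d}\phi(\cdot/\ell)$, and consider the It\^o equation
\[
du_\ell=\tfrac12\Delta u_\ell\,dt+\beta\ell^{(d-2)/2}u_\ell\,V_\ell(dt,x),
\qquad u_\ell(0,\cdot)=1 .
\]
The logarithm of $u_\ell$ solves the mollified KPZ equation. By \cite{MSZ}, $u_\ell(1,x)$
has the law of $Z_{\ell^{-2}}$ with $R=\phi*\phi$. As $\ell\to0$, it converges in law to a
strictly positive limit if $\beta<\beta_c$, and to zero if $\beta>\beta_c$. The covariance
$\phi*\phi$ satisfies our conditions. Hence \eqref{main} locates this transition, even
when the mollifier changes with $d$. In high dimensions the $L^2$ regime covers only a
fraction $1/\sqrt2+o(1)$ of the weak disorder interval.

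\subsection{Detection of a Brownian trail}

Suppose that a field is observed up to time $T$. Under the null hypothesis it is
$V(dt,\cdot)$. Under the alternative it is $V(dt,\cdot)+\beta R(\cdot-x_t)\,dt$, where $x$
is an unobserved Brownian path. The likelihood ratio is $Z_T$, so the smallest possible
sum of the two error probabilities is $\EE\min(Z_T,1)$. This stays bounded away from zero
if $(Z_T)$ is uniformly integrable, and it is at most $\EE Z_T^s$ for every $s\in(0,1)$.
By Theorem \ref{ThmC} below, the detection boundary is $(1+o(1))\,d/\sqrt{2M}$. Below it
no test is consistent as $T\to\infty$, and above it the likelihood ratio test has
exponentially small errors.

\section{Main results}\label{SecMain}

\subsection{Problem setting}

Let $d\ge3$. We work under the following conditions.
\begin{itemize}
\item[C1] $R:\RR^d\to\RR$ is continuous and positive definite, and $R(0)>0$.
\item[C2] $R(x)=B(|x|^2)$, where $B$ is nonnegative and nonincreasing.
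\item[C3] $\int_0^\infty B(r)\,dr<\infty$.
\end{itemize}
The energies $H_T(\omega)=\int_0^TV(dt,\omega_t)$ form a centered Gaussian field indexed by
continuous paths, with covariance
\[
\EE H_T(\omega)H_T(\omega')=\int_0^TR(\omega_t-\omega'_t)\,dt .
\]
All Gaussian fields are taken in jointly measurable versions.

\begin{remark}
Condition C3 is the usual short-range condition $\int R(x)|x|^{2-d}dx<\infty$. Together
with C2 it gives $rB(r)\to0$ as $r\to\infty$. The function $B$ may depend on $d$ in an
arbitrary way.
\end{remark}

\subsection{Notations}

We write $\EE$ for the expectation over the noise. Expectations over independent standard
Brownian motions $\omega$ and $x$ in $\RR^d$, both started at $0$, are written $E_\omega$ and
$E_x$. We use $E$ and $P$ when both paths are averaged. Put
\[
W_T(\omega)=e^{\beta H_T(\omega)-\beta^2R(0)T/2},\qquad
M=\max_{r>0}rB(r),\qquad \beta_*=\frac{d}{\sqrt{2M}} .
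\]
The letter $C$ denotes an absolute constant, which may change from line to line.

For a nonnegative step function $\sigma$ on $[0,T]$ and a continuous path $y$, define
\begin{equation}\label{linear}
\|y\|_\sigma^2=\int_0^T\sigma_t|y_t|^2dt,\qquad
L_\sigma(y)=\int_0^T\sqrt{\sigma_t}\,\langle y_t,d\zeta_t\rangle .
\end{equation}
Here $\zeta$ is a further Brownian motion in $\RR^d$, which we regard as part of the noise.
Thus $L_\sigma$ is a centered Gaussian field whose covariance is the inner product of
$\|\cdot\|_\sigma$. Let $b$ be a one-dimensional Brownian motion, and let $\lambda_j$ be the
eigenvalues of the covariance operator of $\sqrt\sigma\,b$ in $L^2[0,T]$. They are summable,
and we set
\[
\DD(\sigma)=\prod_j(1+\lambda_j).
\]

\subsection{The main theorems}

There are absolute constants $C_*$ and $d_0$ such that the next two theorems hold with
\[
\varepsilon_d=C_*(\log d/d)^{1/3},
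\]
for all $d\ge d_0$ and all $R$ satisfying C1--C3.

\begin{theorem}\label{ThmC}
If $\beta\le(1-\varepsilon_d)\beta_*$, then $(Z_T)$ is bounded in $L^p$ for some $p>1$.
If $\beta\ge(1+\varepsilon_d)\beta_*$, then there are $s\in(0,1)$ and $c>0$ such that
$\EE Z_T^s\le e^{-cT}$ for all $T$. In particular,
\[
|\beta_c/\beta_*-1|\le\varepsilon_d .
\]
\end{theorem}

\begin{theorem}\label{ThmP}
Let $1<p\le2$. If $\beta\le(1-\varepsilon_d)\beta_*/\sqrt p$, then $\sup_T\EE Z_T^p<\infty$.
If $\beta\ge(1+\varepsilon_d)\beta_*/\sqrt p$, then $\EE Z_T^p\ge e^{cT}$ for some $c>0$ and
all $T$. In particular,
\[
|\sqrt p\,\beta_p/\beta_*-1|\le\varepsilon_d .
\]
\end{theorem}

\begin{corollary}
Let $p^*(\beta)=\sup\{p\ge1:\sup_T\EE Z_T^p<\infty\}$. As $d\to\infty$, uniformly over all $R$
satisfying C1--C3,
\[
\beta_c/\beta_2\to\sqrt2,\qquad\text{and}\qquad
p^*(t\beta_c)\to t^{-2}\quad\text{for each }t\in(2^{-1/2},1).
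\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{ThmC} with Theorem \ref{ThmP}, first for $p=2$ and then for $p$ on
either side of $t^{-2}$.
\end{proof}

For example, $R(x)=e^{-|x|^2/2}$ has $M=2/e$, so $\beta_c\sim\frac{\sqrt e}{2}\,d$.

\begin{remark}
For integer $p$, the moment $\EE Z_T^p$ is governed by the $p$-particle operator
$\frac12\sum_i\Delta_i+\beta^2\sum_{i<j}R(x_i-x_j)$. The many-particle Hardy inequality of
\cite{HHLT} shows that this operator is nonpositive when $2p\beta^2M\le(d-2)^2$.
Theorem \ref{ThmP} says that asymptotically the same condition is correct for a
fractional number of particles, down to $p=1$.
\end{remark}

The theorems follow from two propositions. The first is the central estimate.

\begin{proposition}\label{PropLow}
There is an absolute constant $C_0\ge1$ with the following property. Let
$0<\varepsilon\le1/2$, $d\ge C_0\varepsilon^{-3}\log(1/\varepsilon)$ and
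$1+\varepsilon\le p\le2$. Assume C1--C3, and assume that $B$ is convex and is differentiable
on $(0,\infty)$ with $B'<0$. If $\beta>0$ and
\begin{equation}\label{cond}
(1+\varepsilon)\beta\sqrt{2pM}\le d,
\end{equation}
then $\sup_T\EE Z_T^p<\infty$.
\end{proposition}

\begin{proposition}\label{PropUp}
Assume C1, and suppose that $R(x)\ge\alpha-h|x|^2$ for all $x$, where $\alpha,h>0$. Put
$M'=\alpha^2/(4h)$. Let $s>0$ satisfy $2s\beta^2M'>d^2$. Then there is $c>0$ such that, for
all $T$,
\[
\EE Z_T^s\le e^{-cT}\ \text{ if }s<1,\qquad\qquad \EE Z_T^s\ge e^{cT}\ \text{ if }s>1 .
\]
\end{proposition}

\begin{remark}
If $B$ is convex, a supporting line at a maximizer of $rB(r)$ is tangent to the curve $M/r$,
and it gives $M'=M$. In that case $\beta_c\le\beta_*$ and $\beta_p\le\beta_*/\sqrt p$ in every
dimension, with no error term.
\end{remark}

\subsection{The change of measure}\label{SecChange}

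The measure with density $Z_T=E_xW_T(x)$ is a mixture of Gaussian shifts. To sample from
it, one draws a Brownian path $x$ and adds $\beta\int_0^TR(\omega_t-x_t)\,dt$ to each
$H_T(\omega)$. This representation was used for polymers in \cite{Birkner,MSZ}, and for tails
of maxima and of exponential integrals of random fields in \cite{NSY,LX}.

Let $\theta=p-1\in(0,1]$. For a nonnegative functional $F$ of the relative path
$y=\omega-x$, define
\[
\NN(F)=E_x\,\EE\Big[\big(E_\omega[W_T(\omega)F(\omega-x)]\big)^\theta\Big].
\]
Writing $Z_T^p=Z_T\cdot Z_T^\theta$ and making the shift, we get
\begin{equation}\label{plant}
\EE Z_T^p=\NN\Big(\exp\Big\{\beta^2\int_0^TR(y_t)\,dt\Big\}\Big).
\end{equation}
The functional $\NN$ is monotone and homogeneous of degree $\theta$. For conjugate exponents
$q,q'$ it satisfies
\begin{equation}\label{rules}
\NN\Big(\sum_iF_i\Big)\le\sum_i\NN(F_i),\qquad
\NN\big(F_1^{1/q}F_2^{1/q'}\big)\le\NN(F_1)^{1/q}\NN(F_2)^{1/q'},\qquad
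\NN(F)\le(EF)^\theta .
\end{equation}
The first inequality is the subadditivity of $u\mapsto u^\theta$. The second is H\"older's
inequality, applied to the inner and then to the outer expectation. The third is Jensen's
inequality together with $\EE W_T=1$.

Applying the third inequality directly to \eqref{plant} would discard the noise and give
only the $L^2$ bound. We keep the noise, and the following informal calculation shows what
is gained. Suppose that $|y_t|^2$ stays near a value $r$, and replace $\beta^2B(u)$ by its
tangent $A-\sigma u/2$ at $u=r$. The model becomes a harmonic oscillator, whose $p$-th moment
grows at the rate
\[
\tfrac{p-1}{2}\big(pA-d\sqrt{p\sigma}\big).
\]
Any line below the curve $\beta^2M/u$ has $A\le\beta\sqrt{2M\sigma}$. So the rate is nonpositive
for every $r$ as soon as $2p\beta^2M\le d^2$. The proof has to allow $r$ to depend on time and
on the path.

\section{Proofs of the theorems}\label{SecProof}

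We first prove Proposition \ref{PropLow}, using the lemmas of Section \ref{SecLem}. The
argument has three parts.
\begin{description}
\item[Part 1] We record the distance $|y_t|$ by a profile taken from a countable set, and we
split the integrand in \eqref{plant} into two factors.
\item[Part 2] We bound the first factor, profile by profile, through a comparison with the
linear field \eqref{linear}.
\item[Part 3] We show that the second factor, which carries the cost of the profile, has
finite expectation.
\end{description}

\subsection*{Preliminary calculations}

Set
\[
q=1+\frac\varepsilon2,\qquad q'=\frac q{q-1},\qquad \eta=\frac14\log q,\qquad
\lambda=\frac{q'}{q\theta}=\frac{2}{\varepsilon\theta}.
\]
Then $\varepsilon/10\le\eta\le\varepsilon/8$ and $1\le\lambda\le2\varepsilon^{-2}$.

Under $P$, the process $y=\omega-x$ has generator $\Delta$. For $\kappa>0$ and an integer
$J\ge3$, let
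\[
I=\big(\kappa e^{\eta},\kappa e^{\eta(J-1)}\big),\qquad
U(z)=R(z)\mathbf 1\{|z|^2\notin I\}.
\]
By Newton's theorem, if $y$ is started at any point $z$, the mean of $\int_0^\infty U(y_t)\,dt$
equals
\[
\frac1{d-2}\int_{u>0,\ u^2\notin I}B(u^2)\max(u,|z|)^{2-d}u^{d-1}du
\le\frac1{2(d-2)}\int_{(0,\infty)\setminus I}B(r)\,dr .
\]
By C3 we can fix $\kappa$ small, and then $J$ large, so that this is at most $1/(4q'\beta^2)$.
Khas'minskii's lemma \cite{Khas} states that if the time integral of a nonnegative function
of a Markov process has mean at most $1/2$ from every starting point, then its exponential
has mean at most $2$. Hence
\begin{equation}\label{khas}
E\exp\Big\{2q'\beta^2\int_0^\infty U(y_t)\,dt\Big\}\le2 .
\end{equation}
The numbers $\kappa$ and $J$ do not depend on $T$.

For $0\le j\le J$ define
\[
u_j=\kappa e^{\eta(j-2)},\qquad \sigma(j)=-2\beta^2B'(u_j)>0,\qquad
A(j)=\beta^2B(u_j)+\tfrac12\sigma(j)u_j .
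\]
Let $\sigma_-$ and $\sigma_+$ be the smallest and the largest of the $\sigma(j)$. By convexity,
\begin{equation}\label{below}
\beta^2B(r)\ge A(j)-\tfrac12\sigma(j)r\qquad\text{for all }r\ge0 .
\end{equation}
Thus $A(j)\le\beta^2M/r+\sigma(j)r/2$ for all $r>0$, and minimizing over $r$ gives
$A(j)\le\beta\sqrt{2M\sigma(j)}$. Since $p+\varepsilon\le(1+\varepsilon)p$, condition \eqref{cond}
yields
\begin{equation}\label{margin}
(p+\varepsilon)A(j)\le d\sqrt{p\,\sigma(j)} .
\end{equation}
In the other direction, $B$ is nonincreasing and $e^{4\eta}=q$, so
\begin{equation}\label{above}
q\beta^2B(r)\le qA(j)-\tfrac12\sigma(j)r\qquad
\text{for }\ u_j=\kappa e^{\eta(j-2)}\le r\le\kappa e^{\eta(j+2)}=qu_j .
\end{equation}

\subsection*{Part 1}

Let $\tau_0$ be the first time at which $|y_t|^2=\kappa$, and let
\[
\tau_{k+1}=\inf\big\{t>\tau_k:\big|\log|y_t|^2-\log|y_{\tau_k}|^2\big|=\eta\big\}.
\]
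Almost surely these times are finite and strictly increasing. They tend to infinity, because
$y$ is continuous and does not return to $0$. Write
\[
\rho_k=|y_{\tau_k}|^2=\kappa e^{\eta S_k},\qquad
D_k=\frac{d(\tau_{k+1}-\tau_k)}{\rho_k}\quad(k\ge0),\qquad D_{-1}=\frac{d\tau_0}{\kappa}.
\]
Then $(S_k)$ is a nearest-neighbor path on $\mathbb Z$ with $S_0=0$. By Lemma \ref{LemExit} it is
a random walk. Its drift is positive if $C_0$ is large, so
\[
N=\max\{k:S_k\le J\}
\]
is almost surely finite.

We next round the times $\tau_k$. Put $t_{-1}=0$. For $k\ge0$ let $n_k=\lceil1/D_k\rceil$, and let
$m_k$ be the smallest positive integer for which the time
\begin{equation}\label{times}
t_k=t_{k-1}+\frac{m_k}{n_k}\cdot\frac{\kappa e^{\eta S_k}}{d}
\end{equation}
is at least $\tau_k$. The mesh $\rho_k/(dn_k)$ is at most $\tau_{k+1}-\tau_k$. By induction on $k$,
\begin{equation}\label{interlace}
\tau_k\le t_k<\tau_{k+1}.
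\end{equation}
Since $\tau_k-t_{k-1}\le 2\rho_kD_{k-1}/d$, we also have
\begin{equation}\label{mn}
n_k\le1+D_k^{-1},\qquad m_k\le1+2n_kD_{k-1}.
\end{equation}
The $t_k$ need not be stopping times, and we shall not use them as such.

A \emph{profile} is a finite sequence $\gamma=(S_k,m_k,n_k)_{0\le k\le N}$, of any length, in which
$(S_k)$ is a nearest-neighbor path from $0$ and the $m_k,n_k$ are positive integers. Give it the
weight
\[
w(\gamma)=\prod_{k=0}^N\frac1{12\,m_k^2n_k^2}.
\]
Since $(\sum_{n\ge1}n^{-2})^2<3$,
\begin{equation}\label{kraft}
\sum_\gamma w(\gamma)\le\sum_{N\ge0}2^N4^{-N-1}<1 .
\end{equation}
A profile determines times $t_0<\dots<t_N$ through \eqref{times}. It therefore determines two step
functions,
\[
(A_t^\gamma,\sigma_t^\gamma)=
\begin{cases}
(A(S_k),\sigma(S_k))&\text{if }t_{k-1}\le t<t_k,\ \ 1\le k\le N,\ \ 0\le S_k\le J,\\
(0,0)&\text{at all other times}.
\end{cases}
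\]
Times of the first kind are called \emph{active}. Put
\[
G_\gamma(y)=\exp\Big\{\int_0^T\big(qA_t^\gamma-\tfrac12\sigma_t^\gamma|y_t|^2\big)\,dt\Big\}.
\]

Let $\Gamma=\Gamma(y)$ be the profile built from $y$ above. If $k\ge1$ and $t_{k-1}\le t<t_k$, then
$\tau_{k-1}\le t<\tau_{k+1}$ by \eqref{interlace}. Consequently
\[
\kappa e^{\eta(S_k-2)}\le|y_t|^2\le\kappa e^{\eta(S_k+2)} .
\]
At an active time we can therefore apply \eqref{above} with $j=S_k$ and $r=|y_t|^2$. At an inactive
time there are two possibilities. If $t<t_0$ or $S_k\le-1$, then $|y_t|^2\le\kappa e^\eta$. If
$S_k\ge J+1$, which includes every $k>N$, then $|y_t|^2\ge\kappa e^{\eta(J-1)}$. In both cases
$R(y_t)=U(y_t)$. Hence, almost surely,
\begin{equation}\label{split}
\exp\Big\{\beta^2\int_0^TR(y_t)\,dt\Big\}
\le G_\Gamma(y)^{1/q}\exp\Big\{\beta^2\int_0^\infty U(y_t)\,dt\Big\}
=F_1^{1/q}F_2^{1/q'},
\end{equation}
where
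\[
F_1=w(\Gamma)^{1/\theta}G_\Gamma(y),\qquad
F_2=w(\Gamma)^{-\lambda}\exp\Big\{q'\beta^2\int_0^\infty U(y_t)\,dt\Big\}.
\]
The powers of $w(\Gamma)$ cancel in \eqref{split} by the choice of $\lambda$.

\subsection*{Part 2}

We have $F_1\le\sum_\gamma w(\gamma)^{1/\theta}G_\gamma$. By \eqref{rules} and \eqref{kraft},
\begin{equation}\label{sup}
\NN(F_1)\le\sum_\gamma w(\gamma)\,\NN(G_\gamma)\le\sup_\gamma\NN(G_\gamma).
\end{equation}
In $\NN(G_\gamma)$ the profile is deterministic, and the path is no longer constrained.

Fix $\gamma$ and the path $x$. Write $\sigma=\sigma^\gamma$ and $\bar A=\int_0^TA_t^\gamma\,dt$. For two
paths $\omega,\omega'$ let $y=\omega-x$ and $y'=\omega'-x$. Using \eqref{below} at active times and
$R\ge0$ at the other times, we get
\[
\beta^2\int_0^TR(\omega_t-\omega_t')\,dt\ \ge\ \bar A-\tfrac12\|y-y'\|_\sigma^2
=\EE L_\sigma(y)L_\sigma(y')-a(\omega)-a(\omega'),
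\]
where $a(\omega)=\frac12(\|y\|_\sigma^2-\bar A)$. Apply Lemma \ref{LemComp} with $s=\theta$,
$X_1=\beta H_T$, $X_0(\omega)=L_\sigma(y)$, and with $\nu$ equal to Wiener measure multiplied by
$G_\gamma(y)$. The exponent on the right-hand side of that lemma is
\[
L_\sigma(y)-\tfrac12\|y\|_\sigma^2+(1-\theta)a(\omega)+q\bar A-\tfrac12\|y\|_\sigma^2
=L_\sigma(y)-\tfrac p2\|y\|_\sigma^2+\tfrac{p+\varepsilon}2\bar A .
\]
Averaging over $x$ and using Lemma \ref{LemGauss}(b), we obtain
\[
\NN(G_\gamma)\le\exp\Big\{\frac\theta2\big[(p+\varepsilon)\bar A-d\log\DD(p\sigma)\big]\Big\}.
\]
The function $p\sigma$ takes values in $\{0\}\cup[p\sigma_-,p\sigma_+]$. So \eqref{margin} and Lemma
\ref{LemDet} give
\[
(p+\varepsilon)\bar A\le d\int_0^T\sqrt{p\sigma_t}\,dt\le d\log\DD(p\sigma)+d\sqrt{\sigma_+/\sigma_-}.
\]
Returning to \eqref{sup}, we conclude that for every $T$,
\begin{equation}\label{F1}
\NN(F_1)\le\exp\Big\{\frac d2\sqrt{\sigma_+/\sigma_-}\Big\}.
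\end{equation}

\subsection*{Part 3}

By \eqref{rules}, $\NN(F_2)\le(EF_2)^\theta$, and $F_2$ does not depend on $T$. In view of
\eqref{khas} and the Cauchy--Schwarz inequality, $EF_2$ is finite once we show that
\begin{equation}\label{cost}
E\,w(\Gamma)^{-2\lambda}<\infty .
\end{equation}

By \eqref{mn}, $m_kn_k\le(1+D_k^{-1})^2(1+2D_{k-1})$. Therefore
\[
w(\Gamma)^{-1}\le(1+2D_{-1})^2\prod_{k=0}^NY_k,\qquad Y_k=12(1+D_k^{-1})^4(1+2D_k)^2 .
\]
By Lemma \ref{LemExit}, the $Y_k$ are i.i.d.\ and independent of $D_{-1}$, and $D_{-1}$ has all
positive moments. Since $Y_0\le C(D_0+D_0^{-1})^6$, the same lemma gives
\[
K:=EY_0^{4\lambda}\le\big(C\lambda\eta^{-2}\big)^{24\lambda}
\le\exp\{C\varepsilon^{-2}\log(1/\varepsilon)\}.
\]
This bound does not depend on $d$.

On the event $\{N=n\}$ we have $S_n\le J$, so at least $(n-J)/2$ of the first $n$ steps go down.
Each step goes down with probability at most $\pi_d=e^{-\eta(d-2)/2}$. Hence
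$P(N=n)\le2^n\pi_d^{(n-J)/2}$. The Cauchy--Schwarz inequality now yields
\[
E\,w(\Gamma)^{-2\lambda}
\le\sum_{n\ge0}\Big(2^n\pi_d^{(n-J)/2}\,K^{n+1}\,E(1+2D_{-1})^{8\lambda}\Big)^{1/2}.
\]
The series converges if $2K\sqrt{\pi_d}<1$, and this holds when
\[
\frac{\eta(d-2)}4>\log2+C\varepsilon^{-2}\log(1/\varepsilon).
\]
As $\eta\ge\varepsilon/10$, the last inequality follows from
$d\ge C_0\varepsilon^{-3}\log(1/\varepsilon)$ for a large absolute constant $C_0$. Note that $\kappa$ and
$J$ play no role in the condition for convergence. This is why $C_0$ does not depend on $R$.
We have proved \eqref{cost}.

\subsection*{Summary}

\begin{proof}[Proof of Proposition \ref{PropLow}]
By \eqref{plant}, \eqref{split} and \eqref{rules},
\[
\EE Z_T^p\le\NN(F_1)^{1/q}(EF_2)^{\theta/q'} .
\]
The first factor is bounded uniformly in $T$ by \eqref{F1}. The second is finite by Part 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropUp}]
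Put $A=\beta^2\alpha$, and let $\sigma$ be the constant $2\beta^2h$. Then Lemma \ref{LemComp} applies to
Wiener measure with $X_1=\beta H_T$, $X_0=L_\sigma$ and $a(\omega)=\frac12(\|\omega\|_\sigma^2-AT)$. By Lemma
\ref{LemGauss}(a), the right-hand side in Lemma \ref{LemComp} equals
\[
\EE\Big(E_\omega e^{L_\sigma(\omega)-\frac s2\|\omega\|_\sigma^2-\frac{1-s}2AT}\Big)^s
=\exp\Big\{\frac{s-1}2\big[sAT-d\log\DD(s\sigma)\big]\Big\}.
\]
This is an upper bound for $\EE Z_T^s$ if $s<1$, and a lower bound if $s>1$. By Lemma \ref{LemDet},
the bracket is at least $T(sA-d\sqrt{s\sigma})$. Finally, $sA>d\sqrt{s\sigma}$ is equivalent to
$2s\beta^2M'>d^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmC} and \ref{ThmP}]
Let $\varepsilon=(C_0\log d/d)^{1/3}$ and $\varepsilon_d=10\varepsilon$. Since $1/\varepsilon\le d$, we have
$d\ge C_0\varepsilon^{-3}\log(1/\varepsilon)$. Choose $d_0$ so large that, for $d\ge d_0$, Lemma \ref{LemReg}
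applies and its parameter $\delta$ satisfies $\delta\le\varepsilon\le1/20$. Let $p\in[1,2]$; the case $p=1$
will give Theorem \ref{ThmC}.

Suppose that $0<\beta\le(1-\varepsilon_d)\beta_*/\sqrt p$, and put $\bar p=\max(p,1+\varepsilon)$. Let
$\widehat R\ge R$ be the covariance of Lemma \ref{LemReg}(a). Then
\[
(1+\varepsilon)\beta\sqrt{2\bar p\widehat M}
\le(1+\varepsilon)^{3/2}(1+3\varepsilon)^{1/2}(1-10\varepsilon)\,d\le d .
\]
By Proposition \ref{PropLow}, the partition function $\widehat Z_T$ built from $\widehat R$ is bounded in
$L^{\bar p}$. Lemma \ref{LemComp} with $a=0$ gives $\EE Z_T^{\bar p}\le\EE\widehat Z_T^{\bar p}$. This proves the
first assertion of both theorems.

Suppose that $\beta\ge(1+\varepsilon_d)\beta_*/\sqrt p$. With $\alpha$ and $h$ from Lemma \ref{LemReg}(b),
\[
2p\beta^2M'\ge(1+10\varepsilon)^2(1-6\varepsilon)\,d^2>d^2 .
\]
Apply Proposition \ref{PropUp} with $s=p$ if $p>1$, and with $s$ slightly below $1$ if $p=1$. In the
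latter case $Z_T\to0$ in probability while $\EE Z_T=1$, so $(Z_T)$ is not uniformly integrable.
\end{proof}

\section{Lemmas}\label{SecLem}

The first lemma is Kahane's convexity inequality \cite{Kahane} with an additional one-body term.

\begin{lemma}\label{LemComp}
Let $\nu$ be a finite measure on a space $\Omega$. Let $X_0,X_1$ be centered Gaussian fields on $\Omega$
with covariances $K_0,K_1$, and put $\mathcal E_i(\omega)=e^{X_i(\omega)-K_i(\omega,\omega)/2}$. Suppose that a
measurable function $a:\Omega\to\RR$ satisfies
\[
K_1(\omega,\omega')\ge K_0(\omega,\omega')-a(\omega)-a(\omega')\qquad\text{for all }\omega,\omega' .
\]
Then, for $0<s\le1$,
\[
\EE\Big(\int\mathcal E_1\,d\nu\Big)^s\le\EE\Big(\int\mathcal E_0\,e^{(1-s)a}\,d\nu\Big)^s .
\]
For $s>1$ the reverse inequality holds.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ has finite support, and take $X_0$ and $X_1$ independent. For $u\in[0,1]$ let
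$X_u=\sqrt u\,X_1+\sqrt{1-u}\,X_0$, and put
\[
z_u(\omega)=\nu(\{\omega\})\exp\big\{X_u(\omega)-\tfrac12\EE X_u(\omega)^2+(1-u)(1-s)a(\omega)\big\},
\qquad \mathcal Z_u=\sum_\omega z_u(\omega).
\]
Gaussian integration by parts gives, for $0<u<1$,
\[
\frac d{du}\EE\mathcal Z_u^s=\frac{s(s-1)}2\,\EE\Big[\mathcal Z_u^{s-2}\sum_{\omega,\omega'}
z_u(\omega)z_u(\omega')\big\{(K_1-K_0)(\omega,\omega')+a(\omega)+a(\omega')\big\}\Big].
\]
The expectation on the right is nonnegative, which proves the lemma in this case.

Suppose next that $a$ and both variances are bounded. Normalize $\nu$ to a probability measure, and apply
the first case to the empirical measure of an independent i.i.d.\ sample from $\nu$. By the law of large
numbers, conditionally on the fields, the two empirical integrals converge almost surely. They are bounded
in every $L^k$, so their $s$-th moments converge. In general, restrict $\nu$ to the set where $|a|$ and both
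variances are at most $n$, and let $n\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{LemGauss}
Let $\sigma$ be a nonnegative step function on $[0,T]$.
\begin{itemize}
\item[(a)] For $s>0$,
$\ \EE\big(E_\omega e^{L_\sigma(\omega)-\frac s2\|\omega\|_\sigma^2}\big)^s=\DD(s\sigma)^{(1-s)d/2}$.
\item[(b)] For $p>1$,
$\ E_x\EE\big(E_\omega e^{L_\sigma(\omega-x)-\frac p2\|\omega-x\|_\sigma^2}\big)^{p-1}\le\DD(p\sigma)^{(1-p)d/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinates are independent, so we may take $d=1$. Use the Karhunen--Lo\`eve expansions
$\sqrt\sigma\,\omega=\sum_j\sqrt{\lambda_j}\,\xi_je_j$ and $\sqrt\sigma\,x=\sum_j\sqrt{\lambda_j}\,\xi_j'e_j$, and put
$g_j=\int_0^Te_j\,d\zeta$. The variables $\xi_j,\xi'_j,g_j$ are independent and standard normal.

(a) Almost surely $\sum_j\lambda_jg_j^2<\infty$, and then the inner expectation equals
\[
\prod_j(1+s\lambda_j)^{-1/2}\exp\Big\{\frac{\lambda_jg_j^2}{2(1+s\lambda_j)}\Big\}.
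\]
The $s$-th power of the $j$-th exponential has mean $(1+s\lambda_j)^{1/2}$. Monotone convergence gives the
claim.

(b) Integration over $\xi_j$ produces the factor
\[
(1+p\lambda_j)^{-1/2}\exp\Big\{\frac{(\sqrt{\lambda_j}\,g_j-\xi_j')^2}{2(1+p\lambda_j)}-\frac{(\xi_j')^2}2\Big\}.
\]
Raise it to the power $\theta=p-1$. The weight $e^{-\theta(\xi'_j)^2/2}$ turns the law of $\xi_j'$ into $p^{-1/2}$
times the law $N(0,1/p)$. Under the new law, $\sqrt{\lambda_j}\,g_j-\xi_j'$ has variance $(1+p\lambda_j)/p$. The
remaining exponential therefore has mean $(1-\theta/p)^{-1/2}=p^{1/2}$. So the $j$-th mode contributes exactly
$(1+p\lambda_j)^{-\theta/2}$. Fatou's lemma, applied to the inner and the outer expectation, passes from finitely
many modes to all of them.
\end{proof}

\begin{lemma}\label{LemDet}
Let $0<\sigma_-\le\sigma_+$, and let $\sigma$ be a step function on $[0,T]$ with values in
$\{0\}\cup[\sigma_-,\sigma_+]$. Then
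\[
\int_0^T\sqrt{\sigma_t}\,dt-\sqrt{\sigma_+/\sigma_-}\ \le\ \log\DD(\sigma)\ \le\ T\sqrt{\sigma_+}.
\]
\end{lemma}

\begin{proof}
Solve $v'=v^2-\sigma$ backwards from $v_T=0$. The solution stays in $[0,\sqrt{\sigma_+}]$. By It\^o's formula,
\[
\exp\Big\{-\frac12v_tb_t^2-\frac12\int_0^t\sigma_ub_u^2\,du+\frac12\int_0^tv_u\,du\Big\}
\]
is a bounded martingale on $[0,T]$. The mean of $\exp\{-\frac12\int_0^T\sigma_tb_t^2dt\}$ is $\DD(\sigma)^{-1/2}$.
We obtain the classical Cameron--Martin formula $\log\DD(\sigma)=\int_0^Tv_t\,dt$, and the upper bound follows.

For the lower bound let $\Psi(v)=\int_0^v\big(u+\max(u,\sqrt{\sigma_-})\big)^{-1}du$. We claim that at every
time
\[
v+\Psi'(v)(\sigma-v^2)\ge\sqrt\sigma .
\]
If $v\ge\sqrt{\sigma_-}$, the left side is $(v+\sigma/v)/2\ge\sqrt\sigma$. If $v<\sqrt{\sigma_-}$ and $\sigma=0$, it is
$v-v^2/(v+\sqrt{\sigma_-})\ge0$. If $v<\sqrt{\sigma_-}\le\sqrt\sigma$, it is at least
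$v+(\sigma-v^2)/(v+\sqrt\sigma)=\sqrt\sigma$. This proves the claim. Since
$\Psi'(v_t)(\sigma_t-v_t^2)=-\frac d{dt}\Psi(v_t)$, integration gives
\[
\log\DD(\sigma)+\Psi(v_0)\ge\int_0^T\sqrt{\sigma_t}\,dt .
\]
Finally, $\Psi(v_0)\le v_0/\sqrt{\sigma_-}\le\sqrt{\sigma_+/\sigma_-}$.
\end{proof}

\begin{lemma}\label{LemExit}
Let $d\ge3$ and $0<\eta\le1/2$, and define $S_k$ and $D_k$ as in Part 1. The pairs $(S_{k+1}-S_k,D_k)$, $k\ge0$,
are i.i.d.\ and independent of $D_{-1}$, and $D_{-1}$ has all positive moments. Moreover,
\[
P(S_1=-1)\le e^{-\eta(d-2)/2},\qquad
\big(E(D_0+D_0^{-1})^m\big)^{1/m}\le Cm\eta^{-2}\quad\text{for all }m\ge1 .
\]
\end{lemma}

\begin{proof}
Independence and equality in law follow from the strong Markov property, scaling and rotation invariance. The
variable $D_{-1}$ is a multiple of the exit time of a ball, so it has all positive moments. A Brownian motion
started at radius $1$ ever reaches radius $e^{-\eta/2}$ with probability $e^{-\eta(d-2)/2}$. This gives the first
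bound.

For the second, start $y$ on the unit sphere and put $r_t=|y_{t/d}|^2$. Then $D_0$ has the law of the exit time $D$
of $r$ from $(e^{-\eta},e^\eta)\subset(0,2)$. By It\^o's formula, $\mathcal M_t=r_{t\wedge D}-1-2(t\wedge D)$ is a
continuous martingale. Its quadratic variation grows at rate $8r_t/d\le8$ before time $D$. Thus
\[
P\Big(\sup_{u\le t}|\mathcal M_u|\ge z\Big)\le2e^{-z^2/(16t)} .
\]
If $D>t\ge1$, then $\mathcal M_t\le-t$. If $D\le t\le\eta/8$, then $|r_D-1|\ge\eta/2$, and so
$|\mathcal M_D|\ge\eta/4$. It follows that
\[
P(D>t)\le2e^{-t/16},\qquad P(D\le t)\le2e^{-\eta^2/(256t)} .
\]
Outside the stated ranges of $t$ the right-hand sides exceed one, so both bounds hold for all $t>0$. Integrating
them gives the moment estimate.
\end{proof}

The last lemma shows that in high dimensions every admissible covariance can be compared with a convex function
of $|x|^2$ at almost no cost in $M$. It uses the Gaussian averaging that underlies Schoenberg's theorem on radial
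positive definite functions.

\begin{lemma}\label{LemReg}
Let $\delta=6\sqrt{\log d/d}$. If $d$ exceeds an absolute constant, then the following hold for every $R$ satisfying
C1--C3.
\begin{itemize}
\item[(a)] There is a covariance $\widehat R(x)=\widehat B(|x|^2)\ge R(x)$ satisfying C1--C3, such that $\widehat B$ is
convex, $\widehat B'<0$ on $(0,\infty)$, and $\widehat M:=\max_rr\widehat B(r)\le(1+3\delta)M$.
\item[(b)] There are $\alpha,h>0$ such that $B(r)\ge\alpha-hr$ for all $r\ge0$ and $\alpha^2/(4h)\ge(1-6\delta)M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\RR^d$, and let $\chi=|G|^2/d$. In this proof $E$ and $P$ refer to $G$.
Let $\mu$ be the spectral measure of $R$, and define
\[
\widetilde B(r)=EB(r\chi)=ER\big(\sqrt{r/d}\,G\big)=\int e^{-r|k|^2/(2d)}\mu(dk).
\]
By C3, $\mu$ is not concentrated at $0$. The last expression then shows that $\widetilde B$ is convex, that it is
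smooth with $\widetilde B'<0$ on $(0,\infty)$, and that $\widetilde B(|x|^2)$ is continuous and positive definite. Since
$E\chi^{-1}=d/(d-2)$, the function $\widetilde B$ is integrable and
\[
\widetilde M:=\max_rr\widetilde B(r)\le\frac d{d-2}\,M .
\]
We use the standard bound $P(|\chi-1|>\delta)\le2e^{-d\delta^2/8}=2d^{-9/2}$. For large $d$ we have
$E\chi^{-2}\le2$. Hence $P(\chi>1+\delta)\le\delta$ and, by the Cauchy--Schwarz inequality,
$E[\chi^{-1};\chi<1-\delta]\le\delta^2/2$.

(a) By monotonicity, $\widetilde B(r)\ge(1-\delta)B((1+\delta)r)$. So
$\widehat B(r)=(1-\delta)^{-1}\widetilde B(r/(1+\delta))$ dominates $B$. For large $d$,
\[
M\le\widehat M=\frac{1+\delta}{1-\delta}\,\widetilde M\le(1+3\delta)M .
\]
This proves (a). It also shows that $\widetilde M\ge(1-2\delta)M\ge M/2$.

(b) Using monotonicity on $\{\chi\ge1-\delta\}$ and $B(r\chi)\le M/(r\chi)$ on its complement, we get
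\begin{equation}\label{smooth}
\widetilde B(r)\le B((1-\delta)r)+\delta^2\widetilde M/r .
\end{equation}
Let $r_*$ maximize $r\widetilde B(r)$. Then $\widetilde B'(r_*)=-\widetilde M/r_*^2$, and convexity gives
$\widetilde B(r)\ge(\widetilde M/r_*)(2-r/r_*)$ for all $r$. Applying \eqref{smooth} at $r/(1-\delta)$, we find
\[
B(r)\ge\frac{\widetilde M}{r_*}\Big(2-\delta-\frac r{(1-\delta)r_*}\Big)\qquad\text{for }r\ge\delta r_* .
\]
For $r<\delta r_*$ it follows that $B(r)\ge B(\delta r_*)\ge(2-3\delta)\widetilde M/r_*$. We may thus take
\[
\alpha=\frac{(2-3\delta)\widetilde M}{r_*},\qquad h=\frac{\widetilde M}{(1-\delta)r_*^2}.
\]
Then $\alpha^2/(4h)=(1-\frac32\delta)^2(1-\delta)\widetilde M\ge(1-6\delta)M$.
\end{proof}

\end{document}
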